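\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsfonts}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{subsection}

\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\sH}{\mathcal H}
\newcommand{\sI}{\mathcal I}
\newcommand{\sJ}{\mathcal J}
\newcommand{\sL}{\mathcal L}
\newcommand{\sN}{\mathcal N}
\newcommand{\sO}{\mathcal O}
\newcommand{\sZ}{\mathcal Z}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\Griff}{\operatorname{Griff}}

\begin{document}

\title[Chern-Simons classes of non-integrable connections]
{Algebraic Chern-Simons Classes of Non-Integrable Connections}
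\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\setcounter{section}{-1}

\section{Introduction}

\subsection{}\label{subsec:BE}
Throughout, $X$ is a smooth, connected, projective variety over $\C$ with
function field $K$, and $E$ is a vector bundle of rank $r$ on $X$. Let $P$ be
an invariant polynomial on $\mathfrak{gl}_r$ with rational coefficients,
homogeneous of degree $n\ge2$. Let $c_P(E)\in CH^n(X)\otimes\Q$ be the
corresponding polynomial in the Chern classes.

To an algebraic connection $\nabla$ on $E$, Bloch and Esnault \cite{BE} attach
a class $w_n(E,\nabla,P)$. On a Zariski open set where $E$ is trivial, it is the
Chern-Simons form of the connection matrix, taken modulo locally exact forms.
One omits $P$ from the notation when $c_P=c_n$. Their group $\Griff^n(X)$ is the
quotient of the homologically trivial cycles of codimension $n$ by the cycles
which bound inside a divisor. For $n=2$ it is the classical Griffiths group.
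The main theorem of \cite{BE} (theorem 5.6.2) says that if $\nabla$ is
{\it integrable}, then
\begin{equation}\label{eqn:BE}
w_n(E,\nabla)=0\iff c_n(E)=0\ \text{ in }\Griff^n(X)\otimes\Q .
\end{equation}

We ask how much integrability \eqref{eqn:BE} really needs. It needs some. On
the trivial bundle of rank $2$ over an abelian threefold, take
$\nabla=d+\sum M_idz_i$, where $M_1,M_2,M_3$ is a basis of $\mathfrak{sl}_2$.
Then $c_2=0$, while $w_2$ is a non-zero multiple of the class of
$dz_1\wedge dz_2\wedge dz_3$, and this class does not vanish.

\subsection{}
Let $f:X\dashrightarrow S$ be a dominant rational map onto a variety of
dimension $q$. We consider connections which are given, and integrable, only
along the fibres of $f$ (definition \ref{defn:rel}). Any integrable relative
connection $E\to E\otimes\Omega^1_{X/S}$ for a morphism $f$ is of this kind.
So is any algebraic connection whose curvature vanishes on the general fibre.
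The monodromy may vary from fibre to fibre, and $E$ need not carry an absolute
connection. The classes $w_n$ make sense for $n\ge q+1$; for a smooth morphism
to a curve they occur in \cite[2.4.1]{BE}. We view them in
$H^{2n-1}(K):=\varinjlim_U H^{2n-1}(U,\C)$, where $U$ runs over the non-empty
Zariski open subsets of $X$. This group has a Hodge filtration $F$.

\begin{thm}\label{thm:main}
Let $\nabla$ be an integrable connection on $E$ along the fibres of $f$, and
let $n\ge q+2$. Then $c_P(E)$ is homologous to zero, and the following are
equivalent.
\begin{enumerate}
\item[(a)] $w_n(E,\nabla,P)=0$.
\item[(b)] $c_P(E)=0$ in $\Griff^n(X)\otimes\Q$.
\item[(c)] $w_n(E,\nabla,P)\in F^{n+1}H^{2n-1}(K)$.
\end{enumerate}
The bound on $q$ is optimal. For every $n\ge2$ there is an example with $f$ a
smooth morphism, $q=n-1$, $E$ trivial and $w_n(E,\nabla)\ne0$.
\end{thm}

The theorem of Bloch and Esnault is the equivalence of (a) and (b) for $q=0$.

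Here is the outline of the proof. The class $w_n$ lies in $F^n$, and its
boundary in cohomology with supports in a divisor is the cycle $c_P(E)$
(section \ref{sec:generic}). As in \cite{BE}, a weight argument finishes the
proof once $w_n$ is known to be real. Reality is the point at which
integrability was used. We obtain it by joining the connection to its hermitian
adjoint through connections which are flat on every fibre. This pushes the
imaginary part of $w_n$ into step $n-1$ of the Leray filtration. Over an affine
base of dimension $q\le n-2$, that step is zero (section \ref{sec:real}).

\subsection{}
For $n=2$ the bound forces $q=0$. In rank $2$, however, integrability can be
dropped altogether, provided one allows for the example of \ref{subsec:BE}.

\begin{thm}\label{thm:rank2}
Let $E$ have rank $2$, and let $\nabla$ be any algebraic connection on $E$.
Then a non-zero multiple of $c_2(E)$ is algebraically equivalent to zero if
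and only if $w_2(E,\nabla)$ is the class of a regular $3$-form on $X$.
\end{thm}

We do not assume that $E$ admits an integrable connection. The proof, in
section \ref{sec:rank2}, compares $\nabla$ with a flat connection on a possibly
different bundle. The Hodge-Riemann relations are used to control the
difference.

\subsection{}
Section \ref{sec:ex} contains the examples with $q=n-1$. It also contains an
unconditional vanishing statement. In the case $q=0$ this gives $w_n=0$ for a
complex variation of Hodge structure with Hodge numbers $h^p$, as soon as
$n>\max_p(h^p+h^{p+1})$.

\subsection{}
Two stronger statements remain out of our reach. The first is the basic
question of \cite[0.3.1]{BE}, whether $w_n$ vanishes for every integrable
connection. The second is the following.

\subsubsection{question}
Let $\nabla$ be an arbitrary algebraic connection, of any rank. Is $c_n(E)=0$
in $\Griff^n(X)\otimes\Q$ exactly when $w_n(E,\nabla)$ is the class of a
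regular $(2n-1)$-form on $X$?

\medskip
The ``if'' direction always holds, by proposition \ref{prop:generic}. We prove
the converse only in the cases covered by the two theorems above.

\subsection{Earlier work.}
The later literature on this subject is largely concerned with poles. Esnault
shows that $w_n$ is unramified for integrable connections with arbitrary
singularities \cite[Theorem 2.4]{Es}. Iyer and Simpson \cite{IS} extend
Reznikov's torsion theorem \cite{Re} to canonical extensions with unipotent
local monodromy. Non-integrable connections are studied in \cite{ES}, through
their Chern classes in Deligne cohomology, and in the Riemann-Roch theorem of
\cite{BE2}. We know of no earlier form of \eqref{eqn:BE} for them on a
projective variety.

Several of our tools are borrowed. The weight argument is that of \cite{BE}.
Connections of type $(1,0)$ are used as in \cite{DHZ}. The ranges $n\ge q+1$
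and $n\ge q+2$ are those of Bott's vanishing theorem \cite{Bo} and Heitsch's
rigidity theorem \cite{He} for foliations. The circle of flat connections
attached to a harmonic metric is due to Hitchin \cite{Hi} and Simpson
\cite{Si2}.

\section{Transgression}

\subsection{}\label{subsec:T}
In this section $E$ is a complex vector bundle on a $C^\infty$ manifold. We
write a connection locally as $D=d+A$, with curvature $F_D=dA+A\wedge A$. (The
matrices of \cite{BE} are the transposes of ours.) The letter $P$ also denotes
the symmetric $n$-linear form associated to $P$. For a piecewise smooth path of
connections $D_t$, $0\le t\le1$, put
\begin{equation}\label{eqn:T}
T(D_\bullet)=n\int_0^1P(\dot D_t,F_{D_t},\ldots,F_{D_t})\,dt .
\end{equation}
For the straight path we write $T(D_0,D_1)$. We write $\equiv$ for equality
modulo exact forms.

It is classical (cf. \cite{CS}) that $dT(D_\bullet)=P(F_{D_1})-P(F_{D_0})$, and
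that $T(D_\bullet)\equiv T(D_0,D_1)$ for every path. In particular
\begin{equation}\label{eqn:cocycle}
T(D_0,D_2)\equiv T(D_0,D_1)+T(D_1,D_2).
\end{equation}
On block triangular matrices $P$ sees only the diagonal blocks. So if $D_0$ and
$D_1$ preserve the same filtration by subbundles, then
\begin{equation}\label{eqn:gr}
T(D_0,D_1)=T(\gr D_0,\gr D_1).
\end{equation}

\subsection{}
Let $h$ be a hermitian metric on $E$. The adjoint $D^h$ of $D$ is the
connection defined by $dh(s,s')=h(Ds,s')+h(s,D^hs')$. In a unitary frame its
matrix is $-{}^t\bar A$ and its curvature is $-{}^t\bar F_D$. As $P$ has real
coefficients and is invariant under transposition,
\begin{equation}\label{eqn:conj}
P(F_{D^h})=(-1)^n\overline{P(F_D)},\qquad
T(D_0^h,D_1^h)=(-1)^n\overline{T(D_0,D_1)}.
\end{equation}

\begin{lem}\label{lem:v}
Modulo exact forms, $T(D,D^h)$ does not depend on $h$.
\end{lem}
\begin{proof}
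Join two metrics by a path $h_t=h_0(\,\cdot\,,g_t\,\cdot\,)$, and put
$D_t=D^{h_t}$. Then $D_t=g_t^{-1}D_0g_t$, so $\dot D_t=D_tu_t$ with
$u_t=g_t^{-1}\dot g_t$. By the Bianchi identity the integrand of \eqref{eqn:T}
is $dP(u_t,F_{D_t},\ldots,F_{D_t})$. Now apply \eqref{eqn:cocycle}.
\end{proof}

If $P(F_D)=0$, then $T(D,D^h)$ is closed by \eqref{eqn:conj}. We denote its
cohomology class by $v(D)$. It is compatible with pullback.

\section{Classes at the Generic Point}\label{sec:generic}

\subsection{}
We return to the projective variety $X$. The group $H^m(K)$ inherits a real
structure and filtrations $F$, $W$ from the mixed Hodge structures $H^m(U)$
\cite{De}. It contains $H^0(X,\sH^m)$, where $\sH^m$ is the Zariski sheaf of de
Rham cohomology \cite{BO}. Let $H^m_{\sZ^1}(X)$ be the limit of the groups
$H^m_Z(X,\C)$ over the closed subsets $Z\ne X$. There is an exact sequence
\begin{equation}\label{eqn:loc}
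H^{2n-1}(X)\to H^{2n-1}(K)\xrightarrow{\ \partial\ }H^{2n}_{\sZ^1}(X)\to
H^{2n}(X).
\end{equation}
For $n\ge2$, a rational equivalence between cycles of codimension $n$ takes
place inside a divisor. So $CH^n(X)\otimes\Q$ maps to $H^{2n}_{\sZ^1}(X)$. By
definition \cite[5.1.1]{BE}, $\Griff^n(X)\otimes\Q$ is the image of the
homologically trivial classes.

\subsection{}\label{subsec:Pflat}
Call a $C^\infty$ connection $D$ on $E$ {\it $P$-flat} if $D^{0,1}=\bar\partial$
and $P(F_D)=0$. Let $e$ be an algebraic frame of $E$ on a Zariski open set $U$,
and let $d_e$ be the connection for which $e$ is horizontal. If $D$ is
$P$-flat, then $T(d_e,D)$ is closed, and we put
$$w(D)=[T(d_e,D)]\in H^{2n-1}(K).$$
This is independent of $e$, by \eqref{eqn:cocycle} and because
$T(d_e,d_{e'})$ is Zariski-locally exact for $n\ge2$ \cite[2.2.2]{BE}.

If $\nabla$ is any algebraic connection, then $D=\nabla+\bar\partial$ is
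$P$-flat. Indeed $P(F_D)$ is a holomorphic $2n$-form on $X$ whose class has
type $(n,n)$, so it is zero. (For the same reason $\Tr F_D=0$.) In this case
$T(d_e,D)$ is the Chern-Simons form of the connection matrix, so
$w(D)=w_n(E,\nabla,P)$.

\begin{prop}\label{prop:generic}
Let $D$ be $P$-flat. Then
\begin{enumerate}
\item[(i)] $w(D)\in F^n\cap W_{2n}$.
\item[(ii)] $\partial w(D)=\pm(2\pi i)^nc_P(E)$, with a sign depending only on
$n$.
\item[(iii)] $(-1)^n\overline{w(D)}-w(D)$ is the image of $v(D)$ in
$H^{2n-1}(K)$.
\end{enumerate}
\end{prop}
\begin{proof}
Fix a rational frame $e=(e_1,\ldots,e_r)$. By resolution of singularities we
can find a birational morphism $\pi:X'\to X$, with $X'$ smooth and projective,
and an open set $U\subset X$ with the following properties. The flag spanned by
$e$ extends to a flag of subbundles of $\pi^*E$. Over $U$, the map $\pi$ is an
isomorphism and $e$ is a frame. Finally, $Z'=X'-U$ is a divisor with simple
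normal crossings.

Let $L_1,\ldots,L_r$ be the graded pieces of the flag. The vector $e_j$ gives a
rational section $s_j$ of $L_j$, whose divisor $\Delta_j$ is supported on $Z'$.
Using a partition of unity, choose a $C^\infty$ connection $D'$ on $\pi^*E$
which preserves the flag and has $(0,1)$-part $\bar\partial$. On $L_j$ write
$D's_j=\eta_js_j$. Locally, $\eta_j$ is $d\log$ of an equation of $\Delta_j$
plus a smooth $(1,0)$-form. The form $R_j=d\eta_j$ extends smoothly to $X'$,
has no $(0,2)$-part, and represents $-2\pi i\,c_1(L_j)$.

Write $P(\diag(x_1,\ldots,x_r))=\sum_Ja_Jx_{j_1}\cdots x_{j_n}$, with $a_J$
symmetric in $J=(j_1,\ldots,j_n)$. By \eqref{eqn:cocycle} and \eqref{eqn:gr},
the class $w(D)$ is represented on $U$ by the closed form
\begin{equation}\label{eqn:sigma}
\sigma=\sum_Ja_J\,\eta_{j_1}\wedge R_{j_2}\wedge\cdots\wedge R_{j_n}
+T(D',\pi^*D).
\end{equation}
The last term is smooth on $X'$. It lies in $F^n$, because $\pi^*D-D'$ has type
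$(1,0)$ and the curvatures along the straight path have no $(0,2)$-part. The
other terms lie in $F^n$ too, and each has at most one logarithmic factor.
This gives (i), by the description of $F$ and $W$ through logarithmic forms
\cite{De}.

For a form with at most one logarithmic factor in each term, the boundary in
$H^{2n}_{Z'}(X')$ is $\pm2\pi i$ times the Gysin image of the residues along
the components of $Z'$. Hence
$$\partial[\sigma]=\pm(2\pi i)^n\sum_Ja_J\,[\Delta_{j_1}]\cup c_1(L_{j_2})
\cup\cdots\cup c_1(L_{j_n}).$$
The sum is the class of a cycle on $Z'$ which represents $c_P(\pi^*E)$.
Boundary maps commute with $\pi_*$, and $\pi_*c_P(\pi^*E)=c_P(E)$. This
gives (ii).

For (iii), lemma \ref{lem:v} allows us to compute $v(D)|_U$ with the metric $h$
for which $e$ is orthonormal. Then $d_e^h=d_e$, and \eqref{eqn:conj} gives
$$T(D,D^h)\equiv T(d_e,D^h)-T(d_e,D)=(-1)^n\overline{T(d_e,D)}-T(d_e,D).
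\qedhere$$
\end{proof}

\begin{lem}\label{lem:weight}
Let $w\in F^n\cap W_{2n}\subset H^{2n-1}(K)$ satisfy $\bar w=(-1)^nw$. If
$\partial w=0$, or if $w\in F^{n+1}$, then $w=0$.
\end{lem}
\begin{proof}
For $U$ small enough, $w$ has a representative in $H^{2n-1}(U)$ with all the
assumed properties. If it lies in $F^{n+1}$, its image in $\gr^W_{2n}$ lies in
$F^{n+1}\cap\bar F^{n+1}=0$. If $\partial w=0$, we may assume by
\eqref{eqn:loc} that it comes from $H^{2n-1}(X)$. In both cases it lies in
$W_{2n-1}H^{2n-1}(U)$. This is a pure Hodge structure of weight $2n-1$, in
which $F^n\cap\bar F^n=0$.
\end{proof}

\section{Relative Connections}\label{sec:rel}

\subsection{}
Let $f:X\dashrightarrow S$ be a dominant rational map, with $\dim S=q$. Let
$\sN\subset\Omega^1_X$ be the sheaf of those $1$-forms which lie in
$f^*\Omega^1_S$ at the generic point, and put $\Omega^1_f=\Omega^1_X/\sN$.
This depends only on the subfield $\C(S)\subset K$, so we take $S$ smooth and
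projective. On the dense open set $X^\circ$ where $f$ is a smooth morphism, we
have $\Omega^1_f=\Omega^1_{X^\circ/S}$.

\begin{defn}\label{defn:rel}
An integrable connection on $E$ along the fibres of $f$ is a $\C$-linear map
$\nabla:E\to E\otimes\Omega^1_f$ which satisfies the Leibniz rule and restricts
to an integrable relative connection on $X^\circ/S$.
\end{defn}

\subsection{}\label{subsec:lift}
Let $\sJ$ be the ideal generated by $f^*\Omega^1_S$ in the sheaf of $C^\infty$
forms on $X^\circ$. Locally it is generated by the differentials of $q$
holomorphic functions. Therefore
\begin{equation}\label{eqn:J}
d\sJ\subset\sJ,\qquad\sJ^{q+1}=0 .
\end{equation}

Cover $X$ by finitely many affine open sets $U_j$ on which $E$ is trivial.
Lifting the entries of the connection matrix, we lift $\nabla$ to an algebraic
connection $\nabla_j$ on $U_j$. Put $D_j=\nabla_j+\bar\partial$ and
$D=\sum\rho_jD_j$, where $(\rho_j)$ is a partition of unity. We call $D$ a
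{\it lift} of $\nabla$.

On $U_j\cap X^\circ$, the entries of $D-D_j$ lie in $\sJ$. By integrability,
so do those of $F_{D_j}$. By \eqref{eqn:J}, the same holds for the curvature of
every connection on the segment from $D_j$ to $D$. For $n\ge q+1$ we conclude
that
$$P(F_D)=0,\qquad T(D_j,D)=0,$$
first over $X^\circ$ and then everywhere by continuity. So $D$ is $P$-flat; in
particular $c_P(E)$ is homologous to zero. We define
$$w_n(E,\nabla,P)=w(D).$$
This class is represented on $U_j$ by the algebraic Chern-Simons form of
$\nabla_j$. Hence it lies in $H^0(X,\sH^{2n-1})$. It does not depend on the
choices, since any local algebraic lift can be added to the collection
$(\nabla_j)$. It is the class of \cite{BE} when $\nabla$ comes from an absolute
connection, and also in the situation of \cite[2.4.1]{BE}.

\section{Reality}\label{sec:real}

\subsection{}
The main step in the proof of theorem \ref{thm:main} is the following.

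\begin{prop}\label{prop:real}
Let $D$ be a lift of an integrable connection along the fibres of $f$, and let
$n\ge q+2$. Then $v(D)$ maps to zero in $H^{2n-1}(K)$.
\end{prop}

Let us first deduce the equivalences in theorem \ref{thm:main}. Put
$w=w_n(E,\nabla,P)$. Propositions \ref{prop:generic} and \ref{prop:real} give
$$w\in F^n\cap W_{2n},\qquad\bar w=(-1)^nw,\qquad
\partial w=\pm(2\pi i)^nc_P(E).$$
So (a) implies (b) and (c), and lemma \ref{lem:weight} gives both converses.
Applying that lemma to a difference of two classes, we also obtain

\begin{cor}
For $n\ge q+2$, the class $w_n(E,\nabla,P)$ is determined by the element
$c_P(E)$ of $\Griff^n(X)\otimes\Q$. In particular it depends neither on
$\nabla$ nor on $f$.
\end{cor}

The rest of the section is devoted to proposition \ref{prop:real}.

\subsection{}
We first simplify the family.

\begin{lem}\label{lem:reduce}
There exist a smooth connected affine variety $V$ of dimension $q$, a smooth
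projective morphism $g:Y\to V$ with connected fibres, and a dominant,
generically finite morphism $Y\to X$, with the following properties.
\begin{enumerate}
\item[(i)] Along the fibres of $g$, the pullback of $D$ is given by an
integrable algebraic relative connection on $E_Y$.
\item[(ii)] $E_Y$ has a filtration by subbundles, stable under the relative
connection, whose graded pieces have irreducible monodromy on every fibre.
\end{enumerate}
\end{lem}
\begin{proof}
Resolve the indeterminacy of $f$, take the Stein factorization, and restrict to
a small affine open subset $V$ of the base. This gives $g:Y\to V$. The
pullbacks of the $\nabla_j$ induce relative connections on $Y/V$. On a dense
open set these agree and are integrable. Since $\Omega^1_{Y/V}$ is locally
free, they do so everywhere. This proves (i), which persists under base change.

Choose a Jordan-H\"older series of the connection on the geometric generic
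fibre. Its terms are subbundles, because a coherent sheaf with connection is
locally free. It is defined over a finite extension of $\C(V)$. After replacing
$V$ by an affine variety \'etale over it, the series extends to a filtration of
$E_Y$ by stable subbundles.

Let $G$ be a graded piece. On a fibre, a quotient connection of $G$ of rank $k$
has vanishing rational Chern classes, so it has the Hilbert polynomial of
$\sO^{\oplus k}$. In the relative Quot scheme for this polynomial, stability of
the kernel under the connection is a closed condition. For
$0<k<\operatorname{rank}G$, the image of this locus in $V$ is closed and misses
the generic point. Shrink $V$ so as to avoid these finitely many images. By
GAGA, (ii) then holds.
\end{proof}

The map $H^*(K)\to H^*(\C(Y))$ is injective, by the trace. So it suffices to
prove that $v(D)$ vanishes on $Y$. Let $\sL$ be the ideal of $C^\infty$ forms
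on $Y$ generated by the pullbacks of all $C^\infty$ $1$-forms on $V$. It
consists of the forms which vanish on every fibre.

\begin{lem}\label{lem:leray}
A closed form in $\sL^{q+1}$ is exact.
\end{lem}
\begin{proof}
The finite filtration of the de Rham complex of $Y$ by the powers $\sL^a$ gives
the Leray spectral sequence of the fibre bundle $g$, with
$E_2^{a,b}=H^a(V,R^bg_*\C)$. By the theorem of Andreotti and Frankel \cite{AF},
$V$ has the homotopy type of a CW complex of real dimension at most $q$. So
$E_2^{a,b}=0$ for $a>q$, and the image of $H^*(\sL^{q+1})$ in $H^*(Y)$ is zero.
\end{proof}

\subsection{}\label{subsec:harmonic}
We recall two facts about a flat connection $D$ on a bundle $G$ over a compact
connected K\"ahler manifold. Given a metric $h$, write
$$D=D^{\rm u}+\psi,\qquad D^h=D^{\rm u}-\psi .$$
Thus $D^{\rm u}$ is unitary and $\psi$ is hermitian. The metric is
{\it harmonic} if $\tau(h):=(D^{\rm u})^*\psi$ vanishes.
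\begin{enumerate}
\item If the monodromy is irreducible, a harmonic metric exists, and it is
unique up to a positive constant \cite{Co}.
\item If $h$ is harmonic, then
$D^{\rm u}+\zeta\psi^{1,0}+\zeta^{-1}\psi^{0,1}$ is flat for every
$\zeta\in\C^*$. This is the vanishing of the pseudocurvature
\cite[\S1]{Si2}.
\end{enumerate}

Fix a K\"ahler metric on $Y$.

\begin{lem}\label{lem:smooth}
Each graded piece $G$ in lemma \ref{lem:reduce} has a $C^\infty$ hermitian
metric which is harmonic on every fibre of $g$.
\end{lem}
\begin{proof}
Fix a background metric $k$ on $G$. On each fibre $Y_b$ there is a unique
harmonic metric $h_b$ for which
$$\nu_b(h):=\int_{Y_b}\log(\det h/\det k)$$
vanishes. We must show that $h_b$ depends smoothly on $b$.

Near a point $b_0$, trivialize the family $(Y_b,G|_{Y_b})$ differentiably.
Write metrics as $h=h_{b_0}(e^u\,\cdot\,,e^u\,\cdot\,)$, with $u$ hermitian for
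$h_{b_0}$. For $c\in\R$ put
$$\Phi(b,u,c)=\bigl(e^u\tau_b(h)e^{-u}+c\cdot{\rm id},\ \nu_b(h)\bigr).$$
On H\"older spaces of hermitian endomorphisms, this is a smooth family of
smooth maps $C^{m+2,\alpha}\times\R\to C^{m,\alpha}\times\R$.

At $(b_0,0,0)$, the derivative of the first component with respect to $u$ is a
non-zero constant times the Jacobi operator
$$(D^{\rm u})^*D^{\rm u}+(\operatorname{ad}\psi)^*\operatorname{ad}\psi .$$
This operator is elliptic and self-adjoint. An element of its kernel satisfies
$D^{\rm u}u=0$ and $[\psi,u]=0$. It is therefore horizontal, hence scalar by
irreducibility. So kernel and cokernel are both $\R\cdot{\rm id}$, and the
derivative of $\Phi$ with respect to $(u,c)$ is bijective.

The implicit function theorem gives a solution $(u(b),c(b))$ of $\Phi=0$ which
is smooth in $b$. The function $\Tr\tau_b(h)=d^*\Tr\psi$ has integral zero, so
$c(b)=0$. By uniqueness the solution is $h_b$. As $m$ and $b_0$ are arbitrary,
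the resulting metric on $G$ is $C^\infty$.
\end{proof}

\subsection{}
\begin{proof}[Proof of proposition \ref{prop:real}.]
We work on $Y$, and still write $D$ for the pulled back connection. Choose a
$C^\infty$ splitting $E_Y=\bigoplus G_j$ of the filtration, indexed
increasingly. Let $h$ be the orthogonal sum of the metrics of lemma
\ref{lem:smooth}. A connection along the fibres of $g$ will be called a
{\it partial} connection. We join the partial connections underlying $D$ and
$D^h$ by a path of flat partial connections, in three pieces.

The partial connection underlying $D$ has the form
$\bigoplus D_{G_j}+\sum_{i<j}b_{ij}$, where $b_{ij}$ takes values in
$\Hom(G_j,G_i)$. The first piece is
$$\bigoplus D_{G_j}+\sum_{i<j}t^{j-i}b_{ij},$$
with $t$ going from $1$ to $0$. For $t\ne0$ this is conjugate to the original
partial connection. So it is flat for all $t$.

Next write $\bigoplus D_{G_j}=D^{\rm u}+\psi$ along the fibres. The second
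piece is
$$D^{\rm u}+e^{\pi it}\psi^{1,0}+e^{-\pi it}\psi^{0,1},\qquad0\le t\le1 .$$
It is smooth on $Y$ by lemma \ref{lem:smooth}, and flat on the fibres by
\ref{subsec:harmonic}(2). It ends at $D^{\rm u}-\psi=(\bigoplus D_{G_j})^h$.
The third piece is the $h$-adjoint of the first, run backwards.

Choose a $C^\infty$ complement to the vertical tangent bundle of $g$. In the
directions of this complement, interpolate linearly between $D$ and $D^h$.
Together with the path just constructed, this gives a piecewise smooth path of
connections $D_t$ from $D$ to $D^h$, each of them flat on every fibre. Thus
$F_{D_t}$ has entries in $\sL$, and \eqref{eqn:T} shows that
$$T(D_\bullet)\in\sL^{n-1}\subset\sL^{q+1}.$$
This form is closed and represents $v(D)$. It is exact by lemma
\ref{lem:leray}.
\end{proof}

\section{Rank Two}\label{sec:rank2}

\subsection{}
In this section $E$ has rank $2$, and $\nabla$ is an arbitrary algebraic
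connection on $E$.

\begin{prop}\label{prop:rank2}
There is a bundle $E_0$ of rank $2$ with an integrable connection $\nabla_0$
such that $c_2(E_0)=c_2(E)$ in $CH^2(X)$, and such that
$$w_2(E,\nabla)-w_2(E_0,\nabla_0)$$
is the class of a regular $3$-form on $X$.
\end{prop}

This implies theorem \ref{thm:rank2}. Recall that $\Griff^2(X)$ is the group of
homologically trivial cycles modulo algebraic equivalence \cite[7.3]{BO}. If
$c_2(E)=0$ in $\Griff^2(X)\otimes\Q$, then $w_2(E_0,\nabla_0)=0$ by
\eqref{eqn:BE}, so $w_2(E,\nabla)$ is the class of a regular form. Conversely,
the class of a regular form is killed by $\partial$, and proposition
\ref{prop:generic}(ii) applies.

We now prove the proposition. Let $d=\dim X$. If $d\le2$, then $H^3(K)=0$, and
only the construction of $E_0$ in \ref{subsec:E0} is needed. Since $\Tr F=0$,
the polynomial $(\Tr M)^2$ has vanishing Chern-Simons form. So
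$w_2=-\frac12w_2(\,\cdot\,,P)$ for $P(M)=\Tr M^2$, and we use this $P$ from now
on. Fix a K\"ahler form $\omega$ in an ample class. The rational Chern classes
of $E$ vanish, by \ref{subsec:Pflat}.

\subsection{}\label{subsec:E0}
Suppose first that $E$ is slope semistable. A semistable bundle with vanishing
rational Chern classes has an integrable algebraic connection $\nabla_0$
\cite[\S3]{Si2}. We take $E_0=E$. The difference of the two classes is then
represented by the regular form $T(\nabla_0,\nabla)$, and we are done.

Suppose now that $E$ is unstable. There is an exact sequence
$$0\to L\to E\to M\otimes\sI_Z\to0,$$
where $L$ and $M$ are line bundles, $\deg L>0$, and $Z$ is empty or of pure
codimension $2$. Let $\theta:L\to M\otimes\Omega^1_X$ be the second fundamental
form of $\nabla$. It is not zero, for otherwise $L$ would carry a connection
and have degree $0$.

The pair $(L\oplus M,\theta)$ is a system of Hodge bundles. It is stable,
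because $M$ is its only saturated invariant subsheaf of rank one. In rational
cohomology,
$$c_1(L\oplus M)=0,\qquad c_2(L\oplus M)=c_2(E)-[Z]=-[Z].$$
By Simpson \cite[Theorem 1, Propositions 3.4 and 8.1]{Si1}, a stable system of
Hodge bundles with $c_1=0$ satisfies $c_2\cdot\omega^{d-2}\ge0$, and in case of
equality it comes from a complex variation of Hodge structure. Hence $Z$ is
empty, and there are metrics on $L$ and $M$, with Chern connections $D_L$ and
$D_M$, such that
$$D_0=\begin{pmatrix}D_L&\theta^*\\ \theta&D_M\end{pmatrix}$$
is flat. Let $(E_0,\nabla_0)$ be the algebraic bundle with integrable
connection defined by $D_0$. Like $E$, it is an extension of $M$ by $L$. So
$c_2(E_0)=c_2(E)$.

Let $R$ be the curvature of $D_L$. Flatness of $D_0$ says in particular that
$\theta$ is covariantly closed and that $R=-\theta^*\wedge\theta$. In local
unitary frames $\theta$ is a $(1,0)$-form $\vartheta$, and
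\begin{equation}\label{eqn:R}
R=\vartheta\wedge\bar\vartheta .
\end{equation}

\subsection{}
From here on $d\ge3$. Choose a $C^\infty$ splitting $E=L\oplus M$. It
identifies $E$ with $E_0$ as $C^\infty$ bundles, and
$$D:=\nabla+\bar\partial=D_0+\gamma,\qquad
\gamma=\begin{pmatrix}a&u\\0&b\end{pmatrix}.$$
Here $a$ and $b$ are $(1,0)$-forms, and $u$ is a $1$-form with values in
$\Hom(M,L)$.

On a small affine open set, choose algebraic frames $e$ of $E$ and $e_0$ of
$E_0$ which are adapted to $L$ and induce the same frames of $L$ and $M$. Then
$T(d_e,d_{e_0})=0$ by \eqref{eqn:gr}. So $w(D)-w(D_0)$ is the image in $H^3(K)$
of the closed form $T(D_0,D)$ on $X$.

Put $\delta=a-b$, and write $\tilde D$ for the Chern connection on $\Hom(M,L)$.
The curvature $F=D_0\gamma+\gamma\wedge\gamma$ of $D$ has entries
\begin{equation}\label{eqn:F}
\begin{aligned}
F_{11}&=da+u\wedge\theta,&\qquad
F_{12}&=\tilde Du+\delta\wedge(\theta^*+u),\\
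F_{21}&=-\delta\wedge\theta,&
F_{22}&=db+\theta\wedge u .
\end{aligned}
\end{equation}
All four have type $(2,0)$, since $\nabla$ is algebraic. As $\gamma$ is
triangular, $\Tr\gamma^3=0$. Therefore
\begin{align*}
T(D_0,D)&=\Tr\bigl(\gamma\wedge D_0\gamma+\tfrac23\gamma^3\bigr)
=\Tr(\gamma\wedge F)\\
&=a\wedge F_{11}+b\wedge F_{22}+\delta\wedge u\wedge\theta .
\end{align*}
The formula for $F_{12}$ gives
$$d(u\wedge\theta)=\tilde Du\wedge\theta
=F_{12}\wedge\theta+\delta\wedge R-\delta\wedge u\wedge\theta .$$
Combining the two, we get
\begin{equation}\label{eqn:Tbeta}
T(D_0,D)\equiv\beta+\delta\wedge R,
\end{equation}
where $\beta=a\wedge F_{11}+b\wedge F_{22}+F_{12}\wedge\theta$ has type $(3,0)$.

\subsection{}
It remains to deal with the term $\delta\wedge R$.

\begin{lem}\label{lem:HR}
The form $\delta\wedge R$ is closed. It is cohomologous to $\alpha\wedge R$ for
some holomorphic $1$-form $\alpha$ on $X$.
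\end{lem}
\begin{proof}
By \eqref{eqn:F} we have $d\delta=\varphi-2u\wedge\theta$, where
$\varphi=F_{11}-F_{22}$ has type $(2,0)$. By \eqref{eqn:R}, both $u\wedge\theta$
and its conjugate are killed by $R$. Since $R$ is closed, Stokes' theorem gives
$$0=\int_Xd\delta\wedge d\bar\delta\wedge iR\wedge\omega^{d-3}
=\int_X\varphi\wedge\bar\varphi\wedge iR\wedge\omega^{d-3}.$$
The last integrand is a positive constant times $|\varphi\wedge\vartheta|^2$
times the volume form. So $\varphi\wedge\vartheta=0$, and
$d(\delta\wedge R)=\varphi\wedge R=0$.

On $C^\infty$ forms of type $(1,0)$, consider the semipositive hermitian form
$$\langle\alpha,\alpha'\rangle
=\int_Xi\alpha\wedge\bar\alpha'\wedge iR\wedge\omega^{d-2}.$$
By the Cauchy-Schwarz inequality, $\delta$ is orthogonal to every null vector.
Hence there is an $\alpha$ in the finite dimensional space $H^0(X,\Omega^1_X)$
such that $\delta-\alpha$ is orthogonal to $H^0(X,\Omega^1_X)$.

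Let $\kappa\in H^{2,1}(X)$ be the class of the closed form
$(\delta-\alpha)\wedge R$. The class $\kappa\cup\omega^{d-2}$ pairs to zero
with $H^{0,1}(X)$ by the choice of $\alpha$, and with $H^{1,0}(X)$ by type. So
it vanishes, which means that $\kappa$ is primitive. On the other hand
$R\wedge R=0$, so
$$\int_X\kappa\cup\bar\kappa\cup\omega^{d-3}=0 .$$
The Hodge-Riemann form is definite on the primitive part of $H^{2,1}(X)$.
Therefore $\kappa=0$.
\end{proof}

By \eqref{eqn:Tbeta} and the lemma, the $(3,0)$-form $\beta$ is closed. It is
thus holomorphic, hence regular. The class of $\alpha\wedge R$ is
$-2\pi i\,[\alpha]\cup c_1(L)$, which vanishes on any open set where $L$ is
trivial. So $w(D)-w(D_0)=[\beta]$ in $H^3(K)$. This proves proposition
\ref{prop:rank2}, and with it theorem \ref{thm:rank2}.

\section{Examples}\label{sec:ex}

\subsection{}
We prove the last assertion of theorem \ref{thm:main}. Fix $n\ge2$ and put
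$q=n-1$. We need the following data: a smooth projective variety $S$ of
dimension $q$, a projective abelian scheme $p:A\to S$, a line subbundle
$L\subset p_*\Omega^1_{A/S}$, and sections $s_0,\ldots,s_q$ of $L$ whose ratios
$s_1/s_0,\ldots,s_q/s_0$ are algebraically independent.

Take a hermitian form of rank $q+1$ over a CM field of degree at least $4$,
with signature $(q,1)$ at one archimedean place and definite at the others. At
sufficiently high level, Shimura's construction \cite{Sh} gives a polarized
abelian scheme over a compact quotient $S_0$ of the $q$-dimensional ball. The
Hodge bundle has a direct summand $L$ of rank one, with $L^{q+1}$ numerically
equivalent to the canonical bundle. So $L$ is ample.

Choose sections $t_0,\ldots,t_q$ of a power $L^m$ which define a finite map
$S_0\to\mathbb P^q$. The equations $s_j^m=t_j$ define a finite cover of $S_0$
inside the total space of $L^{\oplus(q+1)}$. Let $S$ be a resolution of an
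irreducible component of this cover, and pull everything back to $S$. This
gives the required data.

\subsection{}
Let $X=A\times_S\cdots\times_SA$, with $n$ factors and projections
${\rm pr}_0,\ldots,{\rm pr}_q$. The relative $1$-forms ${\rm pr}_j^*s_j$ are
closed on the fibres. So
$$\nabla=d+\diag({\rm pr}_0^*s_0,\ldots,{\rm pr}_q^*s_q)$$
is an integrable relative connection on $E=\sO_X^{\oplus n}$.

\begin{prop}
$w_n(E,\nabla)\ne0$.
\end{prop}
\begin{proof}
Let $\ell$ be a non-zero rational section of $L$, and write $s_j=x_j\ell$. Lift
$\ell$ to a rational $1$-form $\xi$ on $A$, and put $\xi_j={\rm pr}_j^*\xi$.

For any $1$-forms $\eta_j$, the expression
$\eta_0\wedge d\eta_1\wedge\cdots\wedge d\eta_q$ is symmetric in the $\eta_j$
modulo exact forms. Its symmetrization is the Chern-Simons form of
$\diag(\eta_j)$ for $P=\det$. So $w=w_n(E,\nabla)$ is represented by
$$W(x_0,\ldots,x_q)=x_0\xi_0\wedge d(x_1\xi_1)\wedge\cdots\wedge d(x_q\xi_q).$$
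The symmetric group acts on $X$ by permuting the factors. This permutes the
$\xi_j$. By the symmetry just noted, the effect on $w$ is to permute the
arguments of $W$.

Now alternate over this action, and expand
$d(x_j\xi_j)=dx_j\wedge\xi_j+x_jd\xi_j$. A term of $W$ which contains
$x_jd\xi_j$ is symmetric in $x_0$ and $x_j$, so it cancels. Hence
$\sum_\sigma{\rm sgn}(\sigma)\sigma^*w$ is represented by $\pm q!\,\Psi$, where
$$\Psi=\Bigl(\sum_j(-1)^jx_j\,dx_0\wedge\cdots\wedge\widehat{dx_j}\wedge\cdots
\wedge dx_q\Bigr)\wedge\xi_0\wedge\cdots\wedge\xi_q .$$

The bracket equals $x_0^{q+1}d(x_1/x_0)\wedge\cdots\wedge d(x_q/x_0)$, which is
a non-zero form of top degree on $S$. It follows that $\Psi\ne0$. It also
follows that $\Psi$ depends neither on $\ell$ nor on the lifts $\xi_j$ of
${\rm pr}_j^*\ell$. Near a given point of $X$ we may take $\ell$ to generate
$L$ and the $\xi_j$ to be regular. So $\Psi$ is a regular $(2n-1)$-form on $X$.

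The kernel of $H^{2n-1}(X)\to H^{2n-1}(K)$ is a sum of Gysin images from
resolutions of divisors. It therefore contains no non-zero class of type
$(2n-1,0)$. Thus $[\Psi]\ne0$ in $H^{2n-1}(K)$, and $w\ne0$.
\end{proof}

This completes the proof of theorem \ref{thm:main}.

\subsection{}
We end with a case in which both sides of the equivalence vanish. Let $\nabla$
be an integrable connection along the fibres of $f:X\dashrightarrow S$, with
$\dim S=q$. Suppose that $E\ne0$ has a finite decreasing filtration by
subbundles $E^p$ such that
$$\nabla E^{p+1}\subset E^p\otimes\Omega^1_f .$$
Let $h^p$ be the rank of $E^p/E^{p+1}$.

\begin{prop}
If $n>q+\max_p(h^p+h^{p+1})$, then $c_n(E)=0$ in $\Griff^n(X)\otimes\Q$, and
$w_n(E,\nabla)=0$.
\end{prop}
\begin{proof}
We first show that $c_k(E^p)=0$ in $H^{2k}(X,\Q)$ for $k>q+h^p$. (For
variations of Hodge structure this is known; see \cite{CGG}.) Let $D$ be a lift
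of $\nabla$, as in \ref{subsec:lift}. With respect to a $C^\infty$ splitting
$E=E^p\oplus E/E^p$, write
$$D=\begin{pmatrix}D'&\mu\\ \lambda&D''\end{pmatrix}.$$
Then $F_{D'}=(F_D)_{11}-\mu\wedge\lambda$. Over $X^\circ$, both $F_D$ and
$\lambda|_{E^{p+1}}$ have entries in $\sJ$. In a frame of $E^p$ adapted to
$E^{p+1}$, all but $h^p$ columns of $F_{D'}$ therefore have entries in $\sJ$.
So the $k$-th Chern form of $D'$ lies in $\sJ^{k-h^p}=0$.

The Whitney formula gives
$$c_n(E^p)-c_n(E^{p+1})=\sum_{j=1}^{h^p}c_j(E^p/E^{p+1})\cdot c_{n-j}(E^{p+1}).$$
In each term $n-j>q+h^{p+1}$, so the second factor is homologous to zero. The
first factor is supported on a divisor. Hence the product vanishes in
$H^{2n}_{\sZ^1}(X)$. Summing over $p$, we find $c_n(E)=0$ in
$\Griff^n(X)\otimes\Q$. Since $n\ge q+2$, theorem \ref{thm:main} gives
$w_n(E,\nabla)=0$.
\end{proof}

For $q=0$ this applies to the Hodge filtration of a complex variation of Hodge
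structure. It then applies to every algebraic deformation of such a flat
bundle as well, since $c_n$ does not change modulo algebraic equivalence.

\end{document}
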